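\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Av}{\mathrm{Av}}
\renewcommand{\Pr}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On first-order limit laws for the cycles of pattern-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_n$ be a uniformly random permutation of order $n$ avoiding a pattern $\pi$. We prove that $\sigma_n$ obeys a first-order limit law in the Theory of One Bijection (TOOB) whenever $\pi$ has length three, which settles a problem raised by Albert, Bouvel, F\'eray and Noy. We prove the same for all longer monotone patterns.

For $231$, $312$ and the decreasing patterns of length at least four, the number of cycles of each fixed length diverges, and there is a $0$-$1$ law. For the other patterns the even cycle counts diverge, while the odd ones converge jointly. For $12\cdots(d+1)$ their limits are explicit independent binomial variables, and the limiting probabilities are dense in $[0,1]$.
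\end{abstract}

\section{Introduction}

A sequence of random structures obeys a \emph{limit law} if every first-order sentence has a limiting probability, and a \emph{$0$-$1$ law} if each of these limits is $0$ or $1$. For permutations the meaning of this depends on the language. A permutation may be viewed as a pair of linear orders, which gives the Theory of Two Orders (TOTO), or as a map from a set to itself, which gives the Theory of One Bijection (TOOB); see \cite{ABF}. The first language describes patterns and the second describes cycles.

This paper concerns TOOB limit laws for a uniformly random member of $\Av_n(\pi)$, the set of permutations of $[n]$ with no subsequence order-isomorphic to $\pi$. Here the constraint is on patterns while the questions are about cycles, and the usual decompositions of $\Av_n(\pi)$ do not respect cycles. We review what is known in Section~\ref{sec:background} and state our results in Section~\ref{sec:results}.

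\subsection{Background and motivation}\label{sec:background}

\subsubsection{Cycles in permutation classes}
Fixed points of pattern-avoiding permutations have a substantial literature. Robertson, Saracino and Zeilberger \cite{RSZ} showed that their number has the same distribution for the patterns $321$, $132$ and $213$. Further results are due to Elizalde \cite{Eli} and to Miner and Pak \cite{MP}, and questions about derangements are collected in \cite{Vat}.

The work closest to ours is that of Hoffman, Rizzolo and Slivken \cite{HRS2,HRS3}, who found limit distributions for the number of fixed points. This number has order $n^{1/4}$ for $231$. It converges to a sum of two independent geometric variables for $321$, and to a sum of two independent Bernoulli$(1/4)$ variables for $123$. We know of no corresponding results for longer cycles.

\subsubsection{Logical limit laws}
Limit laws in TOTO were proved for layered permutations by Braunfeld and Kukla \cite{BK}, for $\Av(231)$ by Albert, Bouvel, F\'eray and Noy \cite{ABFN}, for $\Av(321)$ by \"Ozdemir \cite{Oz}, and for all small permutation classes by Markstr\"om and R\"aty \cite{MR}. Falgas-Ravry, Markstr\"om, R\"aty and Skerman \cite{FMRS} then showed that the limiting probabilities of a small class form a finite set or a dense one, according to whether its growth is polynomial or exponential.

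In TOOB, M\"uller, Skerman and Verstraaten \cite{MSV} treated uniform and Mallows permutations. The case of pattern-avoiding permutations was raised in \cite[Section 1.2]{ABFN}. The authors observe that no TOOB limit law appears to be known there, and suggest that the results on fixed points for patterns of length three might extend to cycles of every fixed length, which would give such laws.

\subsection{Contributions of this paper}\label{sec:results}
Write $\iota_m=12\cdots m$ and $\delta_m=m\cdots21$. Throughout, $\sigma_n$ is uniform in $\Av_n(\pi)$, and $C_k(\sigma)$ is the number of $k$-cycles of $\sigma$.

\begin{theorem}\label{thm:law}
Let $\pi$ be a pattern of length three, or a monotone pattern of length at least three. Then $\Pr(\sigma_n\models\Psi)$ converges for every first-order TOOB sentence $\Psi$. There is a $0$-$1$ law if and only if $\pi$ is $231$, $312$, or $\delta_m$ with $m\ge4$.
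\end{theorem}

This follows from a description of the short cycles. Unlike fixed points, cycles of a given even length are always plentiful. A similar contrast between even and odd lengths is known for Mallows permutations with parameter greater than one \cite{HMV}.

\begin{theorem}\label{thm:cycles}
\begin{enumerate}[(i)]
\item If $\pi$ is $231$, $312$, or $\delta_m$ with $m\ge4$, then $C_k(\sigma_n)\to\infty$ in probability for every $k$.
\item If $\pi$ is $321$, $132$, $213$, or $\iota_m$ with $m\ge3$, then $C_k(\sigma_n)\to\infty$ in probability for every even $k$, while the variables $C_k(\sigma_n)$ with $k$ odd converge jointly in distribution to finite limits.
\end{enumerate}
\end{theorem}

For increasing patterns we identify the limits. A word is \emph{primitive} if it is not a power of a shorter word, and a \emph{necklace} is the set of rotations of a primitive word. The number of necklaces of length $k$ over $d$ letters is $M_d(k)=\frac1k\sum_{j\mid k}\mu(j)d^{k/j}$, where $\mu$ is the M\"obius function.

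\begin{theorem}\label{thm:binomial}
Let $\pi=\iota_{d+1}$ with $d\ge2$. The variables $C_k(\sigma_n)$ with $k$ odd converge jointly to independent variables with laws
\[\mathrm{Bin}\Bigl(M_d(k),\frac1{2d^k}\Bigr).\]
In particular, the proportion of derangements tends to $(1-\frac1{2d})^d$, and the limiting probabilities of TOOB sentences are dense in $[0,1]$.
\end{theorem}

Our starting point is the deletion method of \cite{FMRS}, which shows that a property is unlikely by deleting a structured set of points and comparing the sizes of the class at two nearby orders. The structured sets we delete are whole cycles. This respects pattern avoidance and leaves every other cycle intact. It reduces the divergence statements to finding places where a cycle could be inserted, and for most patterns the intermediate value theorem supplies these. The convergence statements need separate arguments, outlined in Section~\ref{sec:strategy}. We do not treat non-monotone patterns of length four or more.

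\section{Preliminaries}
The patterns $231$ and $312$ are mutually inverse, and $132$ and $213$ are conjugate under $\delta_3$. Inversion and conjugation preserve cycle type, so we need only consider $231$, $213$ and monotone patterns. We write whp for ``with probability tending to $1$'', and omit rounding where it is harmless. Implicit constants may depend on $\pi$ and on the cycle lengths considered.

\subsection{Permutations and TOOB}
Sentences of TOOB are built from equality and the binary relation $\sigma(x)=y$. The following reduction is standard; compare \cite{MSV}.

\begin{lemma}\label{lem:hanf}
For every sentence $\Psi$ there is a $Q$ such that, among permutations with a cycle longer than $Q$, the truth of $\Psi$ depends only on $(\min\{C_k,Q\})_{k\le Q}$.
\end{lemma}
\begin{proof}
By the threshold form of Hanf's theorem \cite{FSV}, there are $r$ and $t$ such that two permutations agree on $\Psi$ if each type of rooted ball of radius $r$ occurs equally often in both, or at least $t$ times in both. All points on cycles longer than $2r+1$ have the same ball. Take $Q=\max\{2r+1,t\}$.
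\end{proof}

\subsection{Dyck paths}
A Dyck path is a sequence $S_0,\dots,S_{2n}$ of non-negative integers with $S_0=S_{2n}=0$ and steps $S_t-S_{t-1}=\pm1$. Among its first $t$ steps there are
\[U(t)=(t+S_t)/2\ \text{ up-steps}\qquad\text{and}\qquad D(t)=(t-S_t)/2\ \text{ down-steps}.\]
Match the steps like brackets, and call $(s,t)$ a \emph{chord} if up-step $s$ is matched with down-step $t$. The rules
\begin{equation}\label{eq:bij}
\sigma(U(s))=D(t)\qquad\text{and}\qquad\sigma(U(s))=n+1-D(t),
\end{equation}
applied to all chords, are the classical bijections onto $\Av_n(231)$ and $\Av_n(213)$ respectively. The chords of a uniform Dyck path form a uniform non-crossing perfect matching of $\mathbb Z/2n\mathbb Z$, whose law is invariant under rotation. Also, $S_{2nt}/\sqrt{2n}$ converges in law, in the uniform topology, to the Brownian excursion \cite{Kai}.

The \emph{free walk} has independent uniform steps $\pm1$. Its first $2n$ steps form a Dyck path with probability $\Theta(n^{-3/2})$. A sum of $m$ free steps takes any given value with probability $O(m^{-1/2})$, and all its partial sums are at least $-y$ with probability $O((y+1)m^{-1/2})$.

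\begin{lemma}\label{lem:dyck}
A uniform Dyck path has the following properties.
\begin{enumerate}[(i)]
\item There is a constant $\kappa>0$ such that for $1\le m\le n$,
\[\Pr(S_m=h)=\Pr(S_{2n-m}=h)=O\bigl((h+1)^2m^{-3/2}e^{-\kappa h^2/m}\bigr).\]
\item The probability of an event determined by the first $m$ steps, or by the last $m$, is $O(m^2)$ times its probability for the free walk.
\item For fixed $N$, the following converge jointly in law: the first $N$ steps, the last $N$ steps, the $2N$ steps between times $n-N$ and $n+N$, and $\min\{N,\min_{N\le t\le2n-N}S_t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $\frac{h+1}{m+1}\binom{m+1}{(m-h)/2}$ non-negative paths of length $m$ from $0$ to $h$. This gives (i), and (ii) for $m\le n$. For $m>n$, part (ii) follows from the probability $\Theta(n^{-3/2})$ above.

For (iii), fix $h\ge j$ and let $z=\Theta(\sqrt m)$ have the appropriate parity. By reflection, the number of paths of length $m$ from $h$ to $z$ that never go below $j$ is asymptotic to a constant times $(h-j+1)2^mzm^{-3/2}e^{-z^2/2m}$. Prescribe the three groups of steps and a lower bound $j$ for the minimum, apply this estimate to the two remaining pieces, and sum over $S_n$. By (i), the values of $S_n/\sqrt n$ near $0$ and $\infty$ contribute arbitrarily little. What remains, after division by the Catalan number, is a convergent Riemann sum.
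\end{proof}

\subsection{Layers and words}\label{sec:layers}
Let $d\ge2$. A permutation in $\Av_n(\delta_{d+1})$ splits into $d$ increasing \emph{layers}: the left-to-right maxima, then the left-to-right maxima of what remains, and so on. In this case we put $\eta=1$. A permutation in $\Av_n(\iota_{d+1})$ splits into $d$ decreasing layers in the same way, using left-to-right minima, and we put $\eta=-1$. A partition into decreasing sequences is the partition into layers exactly when every point of part $c+1$ has a point of part $c$ to its lower left.

Let $u_x$ be the layer of the point in position $x$, and $v_y$ that of the point with value $y$. For real $x$, let $A_c(x)$ and $B_c(x)$ count the occurrences of the letter $c$ at indices at most $x$ in $u$ and $v$ respectively. Let $m_c$ be the size of layer $c$. Interpolate this layer linearly, together with the two appropriate corners, to obtain a homeomorphism $f_c$ of $[0,n+1]$, increasing if $\eta=1$ and decreasing if $\eta=-1$. Then
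\begin{equation}\label{eq:count}
A_c(x)=B_c(f_c(x))\ \text{ if }\eta=1,\qquad A_c(x)+B_c(f_c(x))\in\{m_c,m_c+1\}\ \text{ if }\eta=-1.
\end{equation}
For a word $w=c_1\cdots c_k$ we put $f_w=f_{c_k}\circ\dots\circ f_{c_1}$.

The pair $(u,v)$ determines the permutation, and Regev \cite{Reg} proved that both classes have size $\Theta(d^{2n}n^{-(d^2-1)/2})$. So an event of probability $n^{-\omega(1)}$ for independent uniform words $u,v\in[d]^n$ also has probability $n^{-\omega(1)}$ for $\sigma_n$. In particular, Hoeffding's inequality shows that whp, for all $c,x,y$,
\begin{equation}\label{eq:reg}
|A_c(y)-A_c(x)-(y-x)/d|\le\sqrt{|y-x|+1}\,\log n,\quad\text{and likewise for }B_c.
\end{equation}
This encoding, and estimates of this kind, are also used in \cite{HRS1,HRS4}. We need the main theorem of \cite{HRS4}, whose case $d=2$ is in \cite{HRS1}.

\begin{proposition}[Hoffman, Rizzolo and Slivken]\label{prop:hrs}
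For $\pi=\delta_{d+1}$, the functions $n^{-1/2}\bigl(f_c((n+1)t)-(n+1)t\bigr)$, $c\in[d]$, converge jointly in law in $C[0,1]$ to $\lambda_1(t)\ge\dots\ge\lambda_d(t)$. Up to a positive constant factor, these are the eigenvalues of a Brownian bridge in the space of traceless Hermitian $d\times d$ matrices.
\end{proposition}

For $\pi=\iota_{d+1}$ the same holds with $n+1-f_c$ in place of $f_c$. When $d=2$, the process $\lambda_1$ is a multiple of the Brownian excursion.

\begin{lemma}\label{lem:signs}
Let $F$ be a non-zero linear form on the hyperplane $x_1+\dots+x_d=0$. Almost surely:
\begin{enumerate}[(i)]
\item if $F$ takes both signs on the cone $x_1\ge\dots\ge x_d$, then $F(\lambda(t))$ changes sign infinitely often;
\item $F(\lambda(t))-F(\lambda(1-t))$ changes sign infinitely often.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Near time $0$, absolute continuity lets us replace the bridge by a Brownian motion. By scaling, each sign then has a positive probability that does not depend on $t$. By Blumenthal's $0$-$1$ law, each sign occurs at arbitrarily small times.

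(ii) Condition on the matrix at time $1/2$. It has distinct eigenvalues, so near it $F(\lambda)$ is a smooth function of the matrix with non-zero differential. For short times we may replace the two halves of the bridge by independent Brownian motions. Then $s^{-1/2}\bigl(F(\lambda(\frac12+s))-F(\lambda(\frac12-s))\bigr)$ tends in law to a non-degenerate centred normal variable as $s\downarrow0$, and Blumenthal's law applies again.
\end{proof}

\section{The divergent regime}

\subsection{Deleting cycles}
The positions of the points on a cycle form the same set as their values. Deleting these points therefore relabels positions and values in the same way, and preserves all the other cycles.

\begin{definition}
Let $\cP$ be a permutation class. A \emph{$k$-extension} of $\sigma\in\cP_n$ is a permutation in $\cP_{n+k}$ with a marked $k$-cycle whose deletion leaves $\sigma$. We write $E_k(\sigma)$ for the number of $k$-extensions of $\sigma$.
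\end{definition}

\begin{lemma}\label{lem:delete}
If $|\cP_{n+k}|=O(|\cP_n|)$ and $E_k(\sigma_n)\to\infty$ in probability, then $C_k(\sigma_n)\to\infty$ in probability.
\end{lemma}
\begin{proof}
If $C_k(\sigma)<M$, then every $k$-extension of $\sigma$ has at most $M$ cycles of length $k$. There are at most $M|\cP_{n+k}|$ such marked permutations, and each determines $\sigma$. Hence
\[\Pr\bigl(C_k(\sigma_n)<M,\ E_k(\sigma_n)\ge N\bigr)\le\frac MN\cdot\frac{|\cP_{n+k}|}{|\cP_n|}.\]
Let $n$ and then $N$ tend to infinity.
\end{proof}

All our classes satisfy the first hypothesis. We construct extensions by adding points with non-integer coordinates to the diagram of $\sigma$. Call $(j,j+1)$ the \emph{gap} $j$. An extension determines the gaps that its new coordinates occupy.

\subsection{Monotone patterns}
The next lemma turns periodic orbits of the interpolated layers into extensions. Ties are broken lexicographically, as in the necklace bijection of Gessel and Reutenauer \cite{GR}.

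\begin{lemma}\label{lem:orbit}
Let $w=c_1\cdots c_k$ with $\eta^k=1$. Suppose that $w$ is primitive, or that $\eta=-1$ and $w=11$. If $f_w$ has a fixed point in $m$ of the intervals $[i,i+1)$, $i\in[n]$, then $E_k(\sigma)\ge m/(2k)$.
\end{lemma}
\begin{proof}
Let $x_1$ be such a fixed point and put $x_{j+1}=f_{c_j}(x_j)$, with indices modulo $k$. Define
\[e_j=\eta^j\sum_{l\ge0}c_{j+l}(d+1)^{-l}.\]
By the hypothesis on $w$, these $k$ numbers are distinct and non-zero. The numbers $e_j$ and $\eta e_{j+1}$ have the same sign. Moreover, if $c_i=c_j$, then $e_i<e_j$ exactly when $\eta e_{i+1}<\eta e_{j+1}$.

For small $\varepsilon>0$ the numbers $x_j+\varepsilon e_j$ are distinct non-integers. Add the point $(x_j+\varepsilon e_j,x_{j+1}+\varepsilon e_{j+1})$ to layer $c_j$, for each $j$. Distinct points of the graph of $f_c$ keep their relative position under this perturbation, and coincident points are separated in the direction of the layer. So we still have a union of $d$ monotone sequences of the required direction, and hence a $k$-extension. Its gaps leave at most $2k$ possibilities for $\lfloor x_1\rfloor$.
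\end{proof}

\begin{proposition}\label{prop:monodiv}
Let $\pi\in\{\delta_{d+1},\iota_{d+1}\}$. If $k$ is even, or if $\eta=1$ and $d\ge3$, then $E_k(\sigma_n)\to\infty$ in probability.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:orbit}, it suffices to find a suitable word $w$ for which the number of sign changes of $f_w(x)-x$ along the integers tends to infinity in probability.

\medskip\noindent\textbf{Case 1, $\eta=1$ and $d\nmid k$.} Here $d\ge3$. Take $w=2$ if $k=1$, and $w=1\,2^{k-2}d$ otherwise. By Proposition~\ref{prop:hrs}, the function $n^{-1/2}(f_w(x)-x)$, with $x=(n+1)t$, converges in law to $F(\lambda(t))$, where $F=x_2$ or $F=x_1+(k-2)x_2+x_d$ respectively. At the vectors $(d-1,-1,\dots,-1)$ and $(1,\dots,1,1-d)$, the first form takes the values $-1$ and $1$, and the second takes the values $d-k$ and $k-d$. Apply Lemma~\ref{lem:signs}(i).

\medskip\noindent\textbf{Case 2, $\eta=-1$ and $2d\nmid k$.} Take $w=11$ and $F=x_1$ if $k=2$. Otherwise take $w=1^{k-2}22$ and $F=(k/2-1)x_1+x_2$. The limit is now $F(\lambda(t))-F(\lambda(1-t))$. As $(d,k)\ne(2,4)$, the form $F$ is non-zero on the hyperplane. Apply Lemma~\ref{lem:signs}(ii).

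\medskip\noindent\textbf{Case 3, either $\eta=1$ and $k=jd$, or $\eta=-1$ and $k=2jd$.} Put $g_c=f_c$ or $g_c=f_c\circ f_c$ respectively. Take $w=1^{k/d}\cdots d^{k/d}$, so that $f_w=g_d^j\circ\dots\circ g_1^j$. The displacement of $f_w$ vanishes at scale $\sqrt n$, so we work at scale $n^{1/4}$.

Let $I=[n/3,n/3+n^{0.9}]$ and $G=\lambda_1-\lambda_2$. On $I$, the function $(g_1-g_2)/\sqrt n$ converges to $G(1/3)$ or to $G(1/3)-G(2/3)$, both almost surely non-zero. Given $\varepsilon>0$, we can thus choose $\Lambda,\gamma>0$ so that the following hold with probability at least $1-\varepsilon$ for large $n$. First, $g_1-g_2$ has constant sign and absolute value at least $\gamma\sqrt n$ on $I$. Second, every $f_c$ stays within $\Lambda\sqrt n/(2k)$ of the diagonal (if $\eta=1$) or the antidiagonal (if $\eta=-1$).

Fix a small $\delta>0$. Given a sign, put $p_1=1/d\pm n^{-1/4}$, $p_2=1/d\mp n^{-1/4}$, and $p_c=1/d$ for $c>2$. Call an integer $z\in I$ \emph{tilted} with this sign if both $A_c(y+t)-A_c(y)$ and $B_c(y+t)-B_c(y)$ lie within $\delta n^{1/4}$ of $p_ct$, for all $c$, all $|t|\le\Lambda\sqrt n$ and both $y\in\{z,n+1-z\}$. For independent uniform words, Donsker's theorem bounds the probability of this below by a positive constant. Integers $z$ spaced $3\Lambda\sqrt n$ apart give independent events. By Section~\ref{sec:layers}, whp every subinterval of $I$ of length $n^{0.6}$ therefore contains tilted integers of both signs.

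For tilted $z$, let $H_c=(A_c-B_c)(z)$ if $\eta=1$, and $H_c=(A_c-B_c)(z)-(A_c-B_c)(n+1-z)$ if $\eta=-1$. In both cases $\sum_cH_c=0$. By \eqref{eq:count},
\[g_c(x)-x=H_c/p_c+O(\delta n^{1/4})\qquad\text{for }|x-z|\le\Lambda\sqrt n/2,\]
with an implicit constant depending only on $d$. In particular $d(H_1-H_2)=g_1(z)-g_2(z)+o(\sqrt n)$, and so
\[f_w(z)-z=j\sum_c\frac{H_c}{p_c}+O(\delta n^{1/4})=\mp\,jd\,\bigl(g_1(z)-g_2(z)\bigr)n^{-1/4}+O(\delta n^{1/4}).\]
If $\delta$ is small in terms of $\gamma$, the two tilts give opposite signs. This yields $\Omega(n^{0.3})$ sign changes.
\end{proof}

\subsection{The patterns 213 and 231}

\begin{proposition}\label{prop:213div}
If $\pi=213$ and $k=2m$, then $E_k(\sigma_n)\to\infty$ in probability.
\end{proposition}
\begin{proof}
The difference $S_a-S_{2n-a}$ is even and changes by at most $2$ when $a$ increases by one. By convergence to the excursion and Lemma~\ref{lem:signs}(ii) with $d=2$, the number of its zeros with $a<n$ tends to infinity in probability.

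Take such a zero and put $b=2n-a$. Then $U(b)=n-D(a)$ and $U(a)=n-D(b)$, and these two numbers are different. Insert into the path the Dyck path of $12\cdots m$ at time $a$, and that of $23\cdots m1$ at time $b$. By \eqref{eq:bij}, the first insertion adds a block with positions in gap $U(a)$ and values in gap $U(b)$. The second adds a block with these gaps exchanged. Together the blocks form one $2m$-cycle. The two gaps determine $a$, so different zeros give different extensions.
\end{proof}

\begin{proposition}\label{prop:231div}
If $\pi=231$, then $E_k(\sigma_n)\to\infty$ in probability for every $k$.
\end{proposition}
\begin{proof}
Let $g(j)$ be the number of up-steps before the $j$-th down-step. Call a pair of times $a<b$ a \emph{site} if $S_a=S_b=\min_{[a,b]}S$ and the numbers $j_i=g^i(U(a))$ satisfy
\[j_0<j_1<\dots<j_{k-1}=D(b).\]
Given a site, insert an up-step at time $a$, a down-step at time $b$, and a peak just after the $j_i$-th down-step for $0\le i\le k-2$. The old chords are preserved. The new points have their positions and values in the gaps $(j_0,j_{k-1})$ and $(j_{i+1},j_i)$, so they form a $k$-cycle.

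We look for sites in the free walk. Suppose that $S_{t_0}=h\in[n^{0.45},n^{0.55}]$, and put $t_1=t_0+(2k-1)h$. By Donsker's theorem, with probability bounded away from zero,
\[|S_t-h|\le5\sqrt h\ \text{ on }[t_0,t_1]\qquad\text{and}\qquad S_t>h+2\sqrt h\ \text{ on }[t_0+h/10,t_1].\]
Condition on such a path up to time $t_1$. For each integer $y\in[h,h+\sqrt h]$, let $a_y$ be the last visit to $y$ before $t_1$, and let $b_y$ be the first visit after $t_1$. Then $t_0\le a_y\le t_0+h/10$. Moreover $D(t_1)=U(t_0)+(k-3/2)h+O(\sqrt h)$, and $g(j)=j+h+O(\sqrt h)$ for $D(t_0)<j\le D(t_1)$. It follows that the numbers $g^i(U(a_y))$, $0\le i<k$, are strictly increasing and known at time $t_1$, and that
\[m:=g^{k-1}(U(a_y))-D(t_1)\in[h/4,h].\]
Put $l=S_{t_1}-y\in[\sqrt h,5\sqrt h]$. The pair $(a_y,b_y)$ is a site precisely when $b_y-t_1=2m-l$. By the hitting time formula, this has probability
\[\frac l{2m-l}\binom{2m-l}m2^{-(2m-l)}=\Omega(1/h).\]
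As $y$ increases, $g^{k-1}(U(a_y))$ does not decrease, while $D(b_y)$ strictly decreases. The events for different $y$ are thus disjoint. Hence we find a site within the next $n^{0.6}$ steps with probability $\Omega(h^{-1/2})=\Omega(n^{-0.275})$.

Make $n^{0.4}$ successive trials of this kind in $[n/2,3n/2]$, counting a trial as successful also when its initial height is outside $[n^{0.45},n^{0.55}]$. There are at least $n^{0.1}$ successes, except with probability $n^{-\omega(1)}$. This remains true after conditioning on a Dyck path, and then whp every initial height is in the stated range. Sites from different trials have different $j_0$, so they give different extensions.
\end{proof}

\section{The convergent regime}

\subsection{Strategy}\label{sec:strategy}
It remains to treat odd cycles for $321$, $213$ and $\iota_{d+1}$. For the first two patterns we show that, outside an event whose probability is small when $N$ is large, the odd cycles of bounded length can be read off from the data in Lemma~\ref{lem:dyck}(iii). This implies joint convergence to finite limits. For $321$ the cycles lie near the ends of the path. For $213$ they lie near the ends or the midpoint, and the main task is to rule out cycles through long chords.

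For $\iota_{d+1}$, each necklace of odd length has just one candidate cycle. We show that the candidate points are far apart, and then resample the words near each of them independently.

\subsection{The pattern 321}

\begin{proposition}\label{prop:321}
For $\pi=321$, the odd cycle counts converge jointly to finite limits.
\end{proposition}
\begin{proof}
Define a path by making step $2i-1$ go up exactly when $u_i=1$, and step $2i$ go up exactly when $v_i=2$. Then
\[S_{2i}/2=A_1(i)-B_1(i)=B_2(i)-A_2(i).\]
Points of the first layer satisfy $\sigma(i)\ge i$ and points of the second satisfy $\sigma(i)<i$, so this is a Dyck path. The encoding is injective, and hence bijective by counting.

Fix an odd $K$. Let $x\in[n]$ and suppose that $X=\min\{x,n-x\}$ is large. By Lemma~\ref{lem:dyck}(i) and (ii), with probability $1-O(X^{-6/5})$ we have $X^{1/10}\le S_{2x}\le X^{3/5}$, and \eqref{eq:reg} holds on $[x-X^{0.7},x+X^{0.7}]$ with $\log X$ in place of $\log n$. Then \eqref{eq:count} gives
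\[\sigma(y)-y=\pm(1+o(1))S_{2x}\qquad\text{whenever }|y-x|\le2KS_{2x},\]
where $o(1)\to0$ as $X\to\infty$. An odd number of such displacements, at most $K$, cannot sum to zero.

Sum over $x$. Outside an event of probability $O(N^{-1/5})$, all odd cycles of length at most $K$ use only the first $N$ and last $N$ elements. By Proposition~\ref{prop:hrs}, whp $\sigma_n$ maps neither group to an element of the other. The cycles within each group are determined by the first or last $2N$ steps of the path. Lemma~\ref{lem:dyck}(iii) completes the proof.
\end{proof}

\subsection{The pattern 213}
By \eqref{eq:bij}, a $k$-cycle is a cyclic sequence of distinct chords $(s_j,t_j)$ satisfying
\begin{equation}\label{eq:link}
s_{j+1}+t_j=2n+2+S_{t_j}-S_{s_{j+1}}.
\end{equation}
Let $\langle x\rangle$ and $\|x\|$ be the distances from $x$ to $2n\mathbb Z$ and to $n\mathbb Z$, so that $\langle2x\rangle=2\|x\|$. The \emph{length} of a chord $(s,t)$ is $\langle t-s\rangle$. The \emph{span} of a cycle is the largest of the numbers $\|s_j\|$ and $\|t_j\|$.

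For large $X\le n$, call the path \emph{$X$-regular} if
\[|S_a-S_b|\le\sqrt{\langle a-b\rangle}\,\log X\qquad\text{whenever }\|a\|,\|b\|\le2X.\]
The left side is at most the number of chords with exactly one end between times $a$ and $b$. By rotation invariance this number is distributed as $S_{\langle a-b\rangle}$. So Lemma~\ref{lem:dyck}(i) and a union bound show that $X$-regularity fails with probability $X^{-\omega(1)}$, uniformly in $n$.

\begin{lemma}\label{lem:persist}
Let $\rho\le X$ be large, and let $y\ge1$. Let $a,b$ be times with $b-a\ge\rho$ and $\rho\le\|a\|\le3X/2$. Let $J_1,\dots,J_m$, with $m\le4$, be intervals of length $\rho/100$ in $\{t:\rho/2\le\|t\|\le2X\}$. Suppose that they have disjoint interiors and that each has a marked endpoint. Consider the event that
\begin{enumerate}[(i)]
\item the path is $X$-regular and $|S_a-S_b|\le y$, and
\item on each $J_i$, the path never falls more than $y$ below its value at the marked endpoint.
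\end{enumerate}
Its probability is $O\bigl((X/\rho)(y/\sqrt\rho)^{m+1}\log^2X\bigr)$.
\end{lemma}
\begin{proof}
We bound the probability that the free walk is a Dyck path with these properties, using conditions on disjoint sets of steps.

The first $\rho/2$ steps must have non-negative partial sums. With the mirror condition at the other end, this has probability $O(1/\rho)$. If $X\le n/20$, the steps between times $2X$ and $n/4$ must have partial sums at least $-\sqrt{2X}\log X$. With its mirror condition, this has probability $O((X/n)\log^2X)$. If $X>n/20$ we omit these two conditions, as the same bound is then trivial. Condition (ii) has probability $O((y/\sqrt\rho)^m)$.

At least $n/4$ steps are still unused. They include at least $\rho/5$ of the $\rho/4$ steps on each side of time $a$. So of the two sets of unused steps inside and outside $(a,b]$, one has size $\Omega(n)$ and the other has size $\Omega(\rho)$. Given the used steps, the probability that $S_{2n}=0$ and $|S_a-S_b|\le y$ is therefore $O(y/\sqrt{\rho n})$. Multiply these bounds and divide by $\Theta(n^{-3/2})$.
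\end{proof}

\begin{lemma}\label{lem:span}
For every odd $k$ there is a $\beta>0$ such that, uniformly in $n$, the probability that some $k$-cycle has span in $(X/2,X]$ is $O(X^{-\beta})$.
\end{lemma}
\begin{proof}
We may assume that $X\le n$ is large and that the path is $X$-regular. Consider such a cycle. Since $\langle s_{j+1}-t_j\rangle\le\langle s_{j+1}+t_j\rangle+2X$, regularity and \eqref{eq:link} give
\begin{equation}\label{eq:reflect}
\langle s_{j+1}+t_j\rangle\le X^{2/3}.
\end{equation}
Put $\beta=10^{-3k-4}$. For $0\le i\le3k+3$, put $q_i=X^{10^i\beta}$ and $\ell_i=X/q_i$. Thus $q_{i+1}=q_i^{10}$ and $\ell_i\ge X^{0.9}$. For some $i\in\{0,3,\dots,3k\}$, none of the $k$ chords has length in $[\ell_{i+3},\ell_i)$. By a union bound we may fix $i$. Call a chord \emph{long} if its length is at least $\ell_i$.

The cycle has a long chord. Otherwise \eqref{eq:reflect} gives $\langle s_{j+1}+s_j\rangle\le2\ell_{i+3}$ for all $j$. As $k$ is odd, an alternating sum then gives $\langle2s_j\rangle\le2k\ell_{i+3}$, and the span is at most $(k+1)\ell_{i+3}<X/2$. Let $(s,t)$ be a long chord of the cycle.

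\medskip\noindent\textbf{Case 1, $\min\{\|s\|,\|t\|\}\le\ell_{i+1}$.} By rotation invariance, it is enough to bound the probability that some long chord has an end within $\ell_{i+1}$ of $n$. For a regular path, this forces $S\ge S_n-\sqrt{\ell_{i+1}}\log X$ throughout $[n,n+\ell_i/2]$ or throughout $[n-\ell_i/2,n]$. For the free walk that event has probability $O((q_i/q_{i+1})^{1/2}\log X)$. Non-negativity over the first $n/4$ steps, its mirror condition, and $S_{2n}=0$ contribute three further factors $O(n^{-1/2})$. So the same bound holds for the Dyck path.

\medskip\noindent\textbf{Case 2, Case 1 fails and $\langle s+t\rangle\le\ell_{i+2}$.} Round $s,t$ to multiples $a,b$ of $\ell_{i+2}$. There are $O(q_{i+2})$ possible pairs $(a,b)$. Put $\rho=\ell_{i+1}/2$, and take $J_1=[a,a+\rho/100]$ and $J_2=[b-\rho/100,b]$, marked at $a$ and $b$. Since $(s,t)$ is a long chord and the path is regular, the event of Lemma~\ref{lem:persist} holds with $y=O(\sqrt{\ell_{i+2}}\log X)$. The total probability is
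\[O\bigl(q_{i+2}\,q_{i+1}(q_{i+1}/q_{i+2})^{3/2}\log^5X\bigr)=O\bigl(q_{i+1}^{-5/2}\log^5X\bigr).\]

\medskip\noindent\textbf{Case 3, both earlier cases fail.} Round $s,t$ to multiples $a,b$ of $\ell_{i+3}$. There are $O(q_{i+3}^2)$ possible pairs. Put $\rho=\ell_{i+2}/2$. The four times $a,b,2n-a,2n-b$ are pairwise at least $\rho$ apart, and each is at least $\rho$ from $0$, $n$ and $2n$.

Apply \eqref{eq:reflect} along the intervening short chords. The next long chord of the cycle opens within $O(\ell_{i+3})$ of some $a'\in\{b,2n-b\}$. The previous one closes within $O(\ell_{i+3})$ of some $b'\in\{a,2n-a\}$. The four intervals of length $\rho/100$ that start at $a$ and $a'$ and end at $b$ and $b'$ have disjoint interiors. Mark them at these points. The event of Lemma~\ref{lem:persist} holds with $m=4$ and $y=O(\sqrt{\ell_{i+3}}\log X)$. The total probability is
\[O\bigl(q_{i+3}^2\,q_{i+2}(q_{i+2}/q_{i+3})^{5/2}\log^7X\bigr)=O\bigl(q_{i+2}^{-3/2}\log^7X\bigr).\]
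All three bounds are $O(1/q_0)=O(X^{-\beta})$.
\end{proof}

\begin{proposition}\label{prop:213}
For $\pi=213$, the odd cycle counts converge jointly to finite limits.
\end{proposition}
\begin{proof}
Sum Lemma~\ref{lem:span} over powers of two. For odd $k$, a $k$-cycle of span at least $N$ exists with probability $O(N^{-\beta})$.

The times with $\|t\|<N$ form two zones, one around $n$ and one comprising both ends of the path. Whp $4N<S_n<n/2$, and then neither a chord nor an instance of \eqref{eq:link} joins the two zones. Within each zone, the chords and the validity of \eqref{eq:link} are determined by the data of Lemma~\ref{lem:dyck}(iii), in a way that does not depend on $n$. In particular, those data include the truncated minimum, which is needed to identify chords joining the two ends. So the numbers of cycles of span less than $N$ converge jointly. Let $N\to\infty$.
\end{proof}

\subsection{Increasing patterns}
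Let $\pi=\iota_{d+1}$. Fix $K$, and let $\mathcal W$ be the set of primitive words over $[d]$ of odd length at most $K$. For $w=c_1\cdots c_k\in\mathcal W$, write $c(w)=c_1$ and $w^+=c_2\cdots c_kc_1$. The map $f_w$ is decreasing, so it has a unique fixed point $x_w$, and $f_{c(w)}(x_w)=x_{w^+}$.

The word of layers read along an odd cycle is primitive. Indeed, if it were a proper power of $w$, its starting point would be the fixed point of $f_w$, and the cycle would be shorter. So for odd $k$, each necklace of length $k$ is realised by at most one cycle, and $C_k$ counts the necklaces that are realised.

\subsubsection{Setting up}
Call $\sigma$ \emph{typical} if \eqref{eq:reg} holds, $|f_c(x)+x-n|\le n^{0.51}$ for all $c$ and $x$, and
\begin{equation}\label{eq:gap}
f_{c+1}(x)-f_c(x)\ge n^{0.4}\qquad\text{for }c<d\text{ and }|x-n/2|\le n^{0.7}.
\end{equation}
By Proposition~\ref{prop:hrs}, $\sigma_n$ is typical whp. For typical $\sigma$ we have $x_w=n/2+O(n^{0.51})$, and \eqref{eq:count} and \eqref{eq:reg} give
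\begin{equation}\label{eq:isom}
f_c(x)-f_c(y)=y-x+O\bigl(\sqrt{|x-y|}\log n+\log^2n\bigr).
\end{equation}

Let $L=n^\alpha$ with $0<\alpha\le1/10$ fixed. Cut the integers into intervals of length $L$, with a uniformly random offset independent of $\sigma_n$. The intervals lying within $n^{0.6}$ of $n/2$ are called \emph{blocks}. Two permutations are \emph{equivalent} if their words $u$, and also their words $v$, differ only by rearrangements within blocks. Let $\mathcal B$ be the $\sigma$-field generated by the offset and the equivalence class of $\sigma_n$. Call a class \emph{good} if it has a typical member.

\begin{lemma}\label{lem:gibbs}
Given $\mathcal B$, if the class is good then the blocks of $u$ and of $v$ are independent uniform arrangements of their letters.
\end{lemma}
\begin{proof}
Rearrange the words of a typical member within blocks, and match equal letters in decreasing order. We must check that the resulting $d$ sequences are the layers of the resulting permutation. Each point moves by less than $L$ in each coordinate, and only points with position within $2n^{0.6}$ of $n/2$ can move.

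Consider a point of layer $c+1$ in position $x$. If $|x-n/2|\le3n^{0.6}$, take a point of layer $c$ with position in $[x-4L,x-3L]$, which exists by \eqref{eq:reg}. By \eqref{eq:gap} and \eqref{eq:isom}, it is to the lower left of the given point after the move. Otherwise, any point originally to the lower left has position within $2n^{0.51}$ of $x$, and neither point moves.
\end{proof}

Choose one typical member of each good class, and let $z_w$ be the integer part of its $x_w$. Thus $z_w$ is $\mathcal B$-measurable. For two typical members, the functions $A_c$ and $B_c$, and hence $f_c$ and $f_w$, differ by $O(\sqrt L\log n)$. Since $x-f_w(x)$ increases at rate at least one, every typical member satisfies
\begin{equation}\label{eq:near}
x_w=z_w+O(\sqrt L\log n).
\end{equation}
Fix a small $\varepsilon>0$. Call an integer \emph{interior} if it lies in a block at distance at least $\varepsilon L$ from its ends. By \eqref{eq:near} and the independence of the offset, all the $z_w$ are interior with probability $1-O(\varepsilon)-o(1)$.

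In a good class, each letter has frequency $1/d+O(L^{-1/2}\log n)$ in each block. We use two standard facts about sampling without replacement. They hold conditionally on $\mathcal B$, uniformly over good classes and interior $z$, and equally for $v$ and $B_c$.

First, if the fixed coefficients $\nu_1,\dots,\nu_d$ are not all equal, then $\sum_c\nu_cA_c(z)$ is asymptotically normal with variance $\Theta(L)$. Second, put $\bar A_c(z)=\mathbb E(A_c(z)\mid\mathcal B)$. For integers $x=z+O(L^{0.6})$ and $a=\bar A_c(z)+O(L^{0.6})$,
\begin{equation}\label{eq:llt}
\Pr(u_x=c,\ A_c(x)=a\mid\mathcal B)=\frac{1+o(1)}d\,\phi_z\Bigl(a-\bar A_c(z)-\frac{x-z}d\Bigr).
\end{equation}
Here $\phi_z$ is the centred normal density with variance $L\theta(1-\theta)(d-1)/d^2$, and $\theta$ is the relative position of $z$ in its block. To obtain \eqref{eq:llt}, write the hypergeometric probability of $A_c(x)=a$ as a ratio of binomial probabilities. Then apply the de Moivre--Laplace formula, which is valid for deviations $o(L^{2/3})$. Given $A_c(x)=a$, exchangeability shows that $u_x=c$ with probability $1/d+o(1)$.

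\subsubsection{Separating the candidate cycles}

\begin{lemma}\label{lem:separate}
There is a $\beta>0$ such that whp the points $x_w$, $w\in\mathcal W$, are pairwise at least $n^\beta$ apart.
\end{lemma}
\begin{proof}
Put $M=|\mathcal W|^2$, $\beta=10^{-M}/4$, and $L_i=n^{10^{-i}}$ for $1\le i\le M$. The ranges $(L_i^{1/3},L_i^2)$ are disjoint, so one of them contains none of the distances $|x_w-x_{w'}|$. For that $L=L_i$, the relation $|x_w-x_{w'}|\le L^{1/3}$ partitions $\mathcal W$. If the conclusion fails, some part is not a singleton. It therefore suffices to fix $i$ and such a partition, and to show that the probability that it arises from a typical permutation tends to zero. We may restrict to large $n$ for which it can so arise.

Form a directed graph whose vertices are the parts, and whose edges are the distinct triples $([w],c(w),[w^+])$, where $[w]$ is the part containing $w$. By \eqref{eq:isom}, a vertex has at most one outgoing edge and one incoming edge with each letter. Every vertex has an outgoing edge. If every vertex had exactly one, then $[w]$ would determine $www\cdots$, and hence the primitive word $w$. So there are more edges than vertices.

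Consequently there is a non-zero real weighting $\nu$ of the edges such that, at every vertex, the outgoing and incoming weights have total sum zero. A loop counts in both roles. Let $\nu^+_{V,c}$ and $\nu^-_{V,c}$ be the weights of the outgoing and incoming edges with letter $c$ at $V$, taken to be zero when the edge is absent.

We claim that some vector $(\nu^\pm_{V,c})_{c\in[d]}$ is not constant. Suppose they are all constant, with values $\nu_V^\pm$. Then $\nu_V^-=-\nu_V^+$. A vertex with $\nu_V^+\ne0$ has an outgoing edge with every letter, and each of these leads to another such vertex. Starting there, we can follow the letters $1,2,1,2,\dots$ indefinitely. Now \eqref{eq:isom}, applied about the fixed point of $f_1$, gives $f_1(f_1(x_w))=x_w+O(n^{0.3})$. So \eqref{eq:gap} gives $f_2(f_1(x_w))\ge x_w+n^{0.4}/2$. Each pair of edges thus leads to a part strictly further to the right. This is impossible in a finite graph, which proves the claim.

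Choose a word $w_V$ in each part, and put $z_V=z_{w_V}$ and $\xi_V=x_{w_V}-z_V$. By \eqref{eq:count}, \eqref{eq:reg} and \eqref{eq:near}, every edge $(V,c,V')$ satisfies
\[A_c(z_V)+B_c(z_{V'})+(\xi_V+\xi_{V'})/d=m_c+O(L^{1/3}).\]
Sum these relations with weights $\nu$. The $\xi_V$ cancel, so
\[\sum_V\sum_c\nu^+_{V,c}A_c(z_V)+\sum_V\sum_c\nu^-_{V,c}B_c(z_V)\]
lies in a $\mathcal B$-measurable interval of length $O(L^{1/3})$. When the partition arises, the $z_V$ lie in different blocks. In a good class where they do so and are interior, the inner sums are conditionally independent, and one of them is asymptotically normal with variance $\Theta(L)$. The conditional probability of landing in the interval is then $o(1)$. Hence the partition arises with probability $O(\varepsilon)+o(1)$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsubsection{The probability of a necklace}

\begin{proposition}\label{prop:necklace}
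The events that the necklaces of odd length at most $K$ are realised are asymptotically independent. For a necklace of length $k$ the probability tends to $1/(2d^k)$.
\end{proposition}
\begin{proof}
Take $L=n^{\beta/2}$, with $\beta$ from Lemma~\ref{lem:separate}. With probability $1-O(\varepsilon)-o(1)$, the class is good and the $z_w$ are interior points of different blocks. Condition on such an outcome of $\mathcal B$.

Consider a necklace $\{w_1,\dots,w_k\}$ with $w_{j+1}=w_j^+$, and write $c_j=c(w_j)$ and $z_j=z_{w_j}$. Let $R$ be the event that there are integers $x_j,a_j$ with $|x_j-z_j|\le L^{0.6}$ and $|a_j-\bar A_{c_j}(z_j)|\le L^{0.6}$ such that, for all $j$ modulo $k$,
\[u_{x_j}=v_{x_{j+1}}=c_j,\qquad A_{c_j}(x_j)=a_j,\qquad B_{c_j}(x_{j+1})=m_{c_j}+1-a_j.\]
These equations say that $(x_j,x_{j+1})$ is a point of layer $c_j$, so they have at most one solution. For a typical permutation, \eqref{eq:reg} and \eqref{eq:near} show that $R$ holds exactly when the necklace is realised. The events $R$ of different necklaces involve different blocks, so they are conditionally independent.

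Put
\[y_j=a_j-\bar A_{c_j}(z_j)-\frac{x_j-z_j}d,\qquad y_j'=m_{c_j}+1-a_j-\bar B_{c_j}(z_{j+1})-\frac{x_{j+1}-z_{j+1}}d.\]
The affine map $(x,a)\mapsto(y,y')$ sends the centre of the permitted box to within $O(\sqrt L\log n)$ of the origin, by the definition of the $z_j$. So Lemma~\ref{lem:gibbs} and \eqref{eq:llt} give
\[\Pr(R\mid\mathcal B)=(1+o(1))\,d^{-2k}\sum_{x,a}\prod_{j=1}^k\phi_{z_j}(y_j)\,\phi_{z_{j+1}}(y_j').\]
Up to an additive constant, $y_j+y_j'=-(x_j+x_{j+1})/d$. As $k$ is odd, the map $(x_j)\mapsto(x_j+x_{j+1})$ has determinant $2$. Thus $(y,y')$ runs over points of a translate of a fixed lattice of covolume $2d^{-k}$. It covers all those points in a ball of radius $\Omega(L^{0.6})$ about the origin. The summand is a Gaussian probability density at scale $\sqrt L$, so the Riemann sum tends to $d^k/2$.

Hence $\Pr(R\mid\mathcal B)\to1/(2d^k)$, uniformly over the outcomes considered. Let $\varepsilon\to0$.
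\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The divergence statements follow from Lemma~\ref{lem:delete} and Propositions~\ref{prop:monodiv}, \ref{prop:213div} and~\ref{prop:231div}. The convergence statements follow from Propositions~\ref{prop:321}, \ref{prop:213} and~\ref{prop:necklace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Given $\Psi$, take $Q$ from Lemma~\ref{lem:hanf}. By Theorem~\ref{thm:cycles}, whp $\sigma_n$ has a cycle of length $2Q$, and the vector $(\min\{C_k(\sigma_n),Q\})_{k\le Q}$ converges in law. So $\Pr(\sigma_n\models\Psi)$ converges. In case (i) of Theorem~\ref{thm:cycles} the limiting vector is constant, which gives the $0$-$1$ law.

In case (ii) the limit of $C_1(\sigma_n)$ is finite, and it is not constant. For increasing patterns this follows from Proposition~\ref{prop:necklace}. For $321$ and $213$, placing $m$ fixed points at the start of a permutation preserves avoidance, so $\Pr(C_1(\sigma_n)\ge m)\ge4^{-m}$ for $n\ge m$. Since ``$C_1\ge m$'' is a TOOB sentence, there is no $0$-$1$ law.
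\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
The limit distribution is given by Proposition~\ref{prop:necklace}, and the case $k=1$ gives the proportion of derangements.

For density we use the covering argument of \cite{FMRS}. Each limiting binomial variable has mean at most $1/2$, so its most likely value is $0$. Every value of the vector $(C_1,C_3,\dots,C_K)$ therefore has limiting probability at most
\[\exp\Bigl(-\sum_{k\le K,\ k\text{ odd}}\frac{M_d(k)}{2d^k}\Bigr).\]
Since $M_d(k)\sim d^k/k$, this is below any given $\varepsilon>0$ once $K$ is large. The vector has finitely many possible values, each expressed by a sentence. Taking disjunctions of more and more of these sentences, we obtain limiting probabilities that rise from $0$ to $1$ in steps smaller than $\varepsilon$.
\end{proof}

\end{document}
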